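# An elementary proof of the Heng–Ding theorems on subfield codes of hyperovals and conics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heng and Ding determined the weight distributions of four families of subfield codes attached to hyperovals and conics, and the dual parameters of three of them. We give a short, self-contained proof of all these results. In each nonlinear case, changes of variable reduce the weights to one unknown integer. A variance computation gives its square, and its sign is never needed. The proof uses no exponential sums, no theory of quadratic forms and no MacWilliams identities.

## 1. The theorem

Let $p$ be a prime, let $q=p^m$, and let $T:\mathbb F_q\to\mathbb F_p$ be the trace. For $f:\mathbb F_q\to\mathbb F_q$, consider the $3\times(q+2)$ matrix with columns
$$g_x=(f(x),x,1)\quad(x\in\mathbb F_q),\qquad g'=(1,0,0),\qquad g''=(0,1,0).$$
Its *subfield code* $C_f$ is obtained by expanding each row into $m$ rows over $\mathbb F_p$, using a basis of $\mathbb F_q$, and taking the row space. The $\mathbb F_p$-linear forms on $\mathbb F_q$ are the maps $y\mapsto T(ay)$, so $C_f$ consists of the words
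$$\Big(\big(T(af(x)+bx)+c\big)_{x\in\mathbb F_q},\ T(a),\ T(b)\Big),\qquad a,b\in\mathbb F_q,\ c\in\mathbb F_p .$$

For $p=2$, the columns form the translation hyperoval if $f=x^2$, and the Segre hyperoval if $f=x^6$ and $m$ is odd. For odd $p$ and $f=x^2$, deleting $g''$ leaves a conic. Its subfield code $C_{\mathcal O}$ is $C_{x^2}$ with the last coordinate deleted.

Write $W$ for the weight enumerator, the sum of $z^{\operatorname{wt}(\mathbf v)}$ over all codewords $\mathbf v$. Put
$$r=p^{m-1},\qquad w=q-r,\qquad s=p^{\lfloor (m-1)/2\rfloor},\qquad P=z^s+z^{-s}.$$
Put $B=r+wz$ for the codes $C_f$ and $B=q$ for $C_{\mathcal O}$. Finally, let
$$L=1+(p-1)z^q+p(B-1)z^w,\qquad A_e=r-1+wz+(p-1)e(1-z).$$

**Theorem** (Heng and Ding [1]).

**(a)** *For $p=2$ and $m\ge2$, the code $C_{x^2}$ has parameters $[q+2,\,m+2,\,2]$, and*
$$W=(1+z^2)\big(1+z^q+2(r-1)z^r\big)+4rz^{r+1}.$$

**(b)** *For $p=2$ and odd $m\ge3$, the code $C_{x^6}$ has parameters $[q+2,\,2m+1,\,r-s]$, and*
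$$W=L+rz^{r+1}(2+zP)+\tfrac12r(r-1)z^r(1+z)^2(2+P).$$

**(c)** *For odd $p$ and odd $m$, the codes $C_{x^2}$ and $C_{\mathcal O}$ have dimension $2m+1$, and*
$$W=L+Bz^wA_0\Big(1+\tfrac{p-1}{2}P\Big).$$
*The minimum distance is $w-s$ if $m>1$. If $m=1$, then $C_{x^2}$ is an almost MDS $[p+2,3,p-1]$ code.*

**(d)** *For odd $p$ and even $m$, the codes $C_{x^2}$ and $C_{\mathcal O}$ have dimension $2m+1$ and minimum distance $w-(p-1)s$, and*
$$W=L+\tfrac12Bz^w\sum_{e=\pm s}A_e\big(z^{-(p-1)e}+(p-1)z^{e}\big).$$

**(e)** *The duals of the codes in (a) and (b), and the dual of $C_{\mathcal O}$, have respective parameters*
$$[q+2,\,q-m,\,4],\qquad[q+2,\,q-2m+1,\,4],\qquad[q+1,\,q-2m,\,4].$$
*The first is distance-optimal by the sphere-packing bound, and so is the third if $p>3$.*

This contains all four main results of [1], namely Theorems 10, 12, 14 and 15 in the arXiv numbering. Section 4 matches the formulas with the tables given there.

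## 2. Previous proofs and what is new

The proof in [1] rests on four evaluations of Gauss and Weil sums [6, 5.15 and 5.33–5.35], one of which includes the sign of the quadratic Gauss sum. It then uses two counting lemmas and two lists of sixteen cases. The dual distance in (b) comes from five Pless power moments.

Later papers treat more general functions $f$.

- Wang, Zheng and Zhang [2] recover the conic theorem from the case $f=x^{p^k+1}$. They use explicit Weil sums, Pless moments, and the Gauss-sum count in [1] of the squares of trace zero.
- Zheng, Wang, Li and Yuan [3] study planar functions, and theirs is the most direct earlier route to the conic theorem that I know. They complete the square, quote the solution counts for quadratic forms [6, 6.26 and 6.27], and compare determinants. They also need the count of squares from [1], a Weil-sum evaluation to fix a sign, and five Pless moments for the dual. Both [2] and [3] include the dual distance for $p=3$, which is not stated in [1].
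- Wu, Yang and Feng [4] treat planar-function codes without the coordinates $T(a),T(b)$. They use Nyberg's value distributions of bent functions, which rest on cyclotomic arithmetic.
- Wang and Zheng [5] extend the binary results to further exponents $2^i+2^j$.

What is new here is the proof. It needs only basic properties of the trace and the cyclicity of $\mathbb F_q^*$. There are three simplifications.

1. One variance computation replaces the exponential sums and the quadratic-form counts, in both odd and even characteristic.
2. The sign problem disappears. In (d), the same integer $e$ gives both the weights attached to a square class and the number of trace-zero elements in that class. So we never have to decide which class has which sign.
3. The multiplicities arise as products of short polynomials, and the dual distances come from explicit relations among four columns.

The ingredients are classical. The lemma below gives the first two moments of a coset of the first-order Reed–Muller code, and for $p=2$ it amounts to Parseval's identity. Equations (2) also follow from identities of Carlet and Ding for perfect nonlinear maps (see [4, Lemma 1]). Translating the variable, as in §3.3, is a standard device for cubic sums in characteristic two (cf. Carlitz [7]). None of these results is assumed.

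## 3. Proof

### 3.1. Preliminaries

**Lemma.** *Let $\varphi:\mathbb F_q\to\mathbb F_p$ be any function, and let $r+\Delta(b,c)$ be the number of zeros of $\varphi(x)+T(bx)+c$. Over $(b,c)\in\mathbb F_q\times\mathbb F_p$, the average of $\Delta$ is $0$ and the average of $\Delta^2$ is $w/p$.*

*Proof.* For $x\ne y$, the linear map $(b,c)\mapsto(T(bx)+c,\,T(by)+c)$ is onto $\mathbb F_p^2$: choose $b$ to fix the difference of the entries, then choose $c$. So for uniformly random $(b,c)$, the $q$ events "$x$ is a zero" have probability $1/p$ and are pairwise independent. The number of zeros therefore has mean $r$ and variance $q\cdot\frac1p(1-\frac1p)=w/p$. ∎

In (b)–(d) we sum $z^{\operatorname{wt}}$ over all triples $(a,b,c)$, and check in §3.5 that distinct triples give distinct words. Let $\tau(y)=0$ if $T(y)=0$, and $\tau(y)=1$ otherwise. Summed over $b$, the coordinate $T(b)$ gives $\sum_b z^{\tau(b)}=r+wz$. If that coordinate is deleted, the sum is $q$. In both cases it equals $B$.

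For $a=0$, the function $T(bx)+c$ is constant if $b=0$ and has weight $w$ otherwise. Hence the triples with $a=0$ contribute $L$.

### 3.2. Odd characteristic: the enumerators in (c) and (d)

Let $\eta(a)=1$ for squares and $\eta(a)=-1$ for nonsquares $a\in\mathbb F_q^*$. Let $r+D(t)$ be the number of solutions of $T(x^2)=t$. Then
$$\#\{x:T(ax^2)=t\}=r+\eta(a)D(t)\qquad(a\ne0).\tag{1}$$
If $a$ is a square, this follows by rescaling $x$. If $a$ is a nonsquare, the lists $(x^2)_x$ and $(ax^2)_x$ together contain each element of $\mathbb F_q$ exactly twice, so the two counts add up to $2r$.

Completing the square shows that $T(ax^2+bx)+c$ has $r+\eta(a)D(t)$ zeros, where $t=T(b^2/(4a))-c$. Thus, for any $a\neq 0$ and any $b$, the weights on the first $q$ coordinates as $c$ varies are
$$w-\eta(a)D(t),\qquad t\in\mathbb F_p .$$
This list does not depend on $b$, so summing over $b$ just gives the factor $B$. For the same reason, the lemma applied to $\varphi=T(x^2)$ gives
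$$\sum_tD(t)=0,\qquad\sum_tD(t)^2=w=(p-1)r.\tag{2}$$

Now take $a=t\in\mathbb F_p^*$ in (1). The equation $T(tx^2)=t$ says that $T(x^2)=1$, so
$$D(t)=\eta(t)D(1)\qquad(t\in\mathbb F_p^*).\tag{3}$$
By Euler's criterion, $\eta(t)=(t^{(p-1)/2})^{1+p+\dots+p^{m-1}}$, which is the $m$th power of the Legendre symbol of $t$.

**Odd $m$.** Here $\eta$ takes each sign on half of $\mathbb F_p^*$. By (2) and (3), $D(0)=0$ and $D(1)^2=r=s^2$. So for every $a\neq0$, the list contains $w$ once and each of $w\pm s$ exactly $(p-1)/2$ times. The coordinate $T(a)$ gives the factor $\sum_{a\ne0}z^{\tau(a)}=A_0$. This is the formula in (c).

**Even $m$.** Here $\eta=1$ on $\mathbb F_p^*$. By (2) and (3), $D(0)=-(p-1)D(1)$ and $D(1)^2=r/p=s^2$. Hence $e=-\eta(a)D(1)$ equals $s$ on one square class of $\mathbb F_q^*$ and $-s$ on the other. The list contains $w-(p-1)e$ once and $w+e$ exactly $p-1$ times.

As $x$ runs over $\mathbb F_q^*$, the element $ax^2$ runs twice over the square class of $a$. By (1), its trace is zero for $r-1+(p-1)e$ values of $x$, and nonzero for the other $w-(p-1)e$. So the coordinate $T(a)$, summed over this class, gives the factor $\frac12A_e$. Adding the two classes gives the formula in (d).

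### 3.3. The Segre hyperoval: the enumerator in (b)

Here $w=r$. Since $m$ is odd, $T(1)=1$, and both $x^3$ and $x^6$ permute $\mathbb F_q$.

The two functions $T(x^6+\beta x)+c$, for $c\in\mathbb F_2$, have weights $r\pm\delta(\beta)$ for some $\delta(\beta)\ge0$. Since $T(y^2)=T(y)$, we have
$$T\big((x+h^2)^6\big)=T\big(x^6+h^4x^4+h^8x^2+h^{12}\big)=T\big(x^6+(h+h^4)x\big)+T(h^{12}).$$
Translating $x$ by $h^2$ therefore shows that $\delta(\beta)=\delta(\beta+h+h^4)$. The additive map $h\mapsto h+h^4$ has kernel $\{0,1\}$ and takes values in $\ker T$, so its image is all of $\ker T$. Thus $\delta(\beta)$ depends only on $T(\beta)$.

Because $x^6$ is a permutation, $\delta(0)=0$. By the lemma, $\delta^2$ has average $r/2$. Hence
$$\delta(\beta)=0\ \text{ if }T(\beta)=0,\qquad\delta(\beta)=\sqrt r=s\ \text{ if }T(\beta)=1 .$$

For $a\ne0$, write $a=u^{-6}$. Replacing $x$ by $ux$ turns $ax^6+bx$ into $x^6+bux$. Summed over $c$, the pair $(a,b)$ therefore contributes
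$$z^{r+\tau(a)+\tau(b)}\cdot\begin{cases}2&\text{if }T(bu)=0,\\ P&\text{if }T(bu)=1.\end{cases}$$

- If $a=1$, then $u=1$, and the sum over $b$ is $rz^{r+1}(2+zP)$.
- If $a\ne0,1$, then $T(b)$ and $T(bu)$ are distinct nonzero linear forms in $b$ over $\mathbb F_2$. They take each pair of values $r/2$ times, so the sum over $b$ is $\frac r2z^{r+\tau(a)}(1+z)(2+P)$. There are $r-1$ such $a$ of each trace.

Adding these terms to $L$ gives the formula in (b).

### 3.4. The translation hyperoval: part (a)

Write $a=u^2$ and $v=u+b$. Then $T(ax^2+bx)=T(vx)$ and $T(b)=T(a)+T(v)$. So the code consists of the $4q=2^{m+2}$ distinct words
$$\big((T(vx)+c)_x,\ t,\ t+T(v)\big),\qquad v\in\mathbb F_q,\quad c,t\in\mathbb F_2 .$$
Summed over $c$, the first $q$ coordinates give $1+z^q$ if $v=0$, and $2z^r$ otherwise. Summed over $t$, the last two give $1+z^2$ if $T(v)=0$, and $2z$ otherwise. Summing the products over $v$ gives the stated $W$, whose least positive exponent is $2$.

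### 3.5. Dimensions and minimum distances in (b)–(d)

In each sum computed above, the zero triple contributes $1$. The least exponent among the remaining terms is:

- $r-s$ in (b);
- $w-s$ in (c) if $m>1$;
- $p-1$ in (c) if $m=1$, since then $A_0=wz$;
- $w-(p-1)s$ in (d), attained for $e=s$.

These numbers are positive, so only the zero triple gives the zero word. The linear map from triples to words is thus injective. Hence the dimension is $2m+1$, the sums are the weight enumerators, and the listed exponents are the minimum distances.

### 3.6. The duals: part (e)

The dual dimensions follow from those just found. By the definition of the subfield code, a dual word is exactly an $\mathbb F_p$-linear relation among the columns.

Let $p=2$. Since $g'$ and $g''$ are independent, a nonzero relation involves some $g_x$. By the third coordinate, it involves an even number of them. If it involves exactly two, $g_x$ and $g_y$, then it also involves $g'$ and $g''$, because $f(x)\ne f(y)$ and $x\neq y$. So its weight is at least $4$. This is attained by
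$$g_0+g_1+g'+g''=0 .$$

For the conic, any three columns are independent, since their determinant is, up to sign, a Vandermonde determinant of order $3$ or $2$. A relation of weight $4$ is
$$g_1+g_{-1}-2g_0-2g'=0 .$$

Finally, a code of length $n$, codimension $k$ and distance at least $5$ has disjoint balls of radius $2$ about its words. Therefore
$$1+n(p-1)+\binom n2(p-1)^2\le p^k .$$
For $p=2$, $n=q+2$ and $k=m+2$, this reads $q^2-3q+8\le0$, which is false. For $p\ge5$, $n=q+1$ and $k=2m+1$, the left side exceeds $\frac12q^2(p-1)^2>pq^2=p^k$. This proves both optimality claims and completes the proof of the theorem. ∎

## 4. Agreement with the tables of Heng and Ding

This section only translates notation. Table numbers refer to the arXiv version of [1].

Formula (a) is Table 1. Formula (b) expands to $1+z^q$ together with the following multiplicities, which form Table 2.

| weight | $j=0$ | $j=1$ | $j=2$ |
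|---|---|---|---|
| $r+j$ | $(r-1)(r+2)$ | $2r(r+1)$ | $r(r-1)$ |
| $r\pm s+j$ (each sign) | $r(r-1)/2$ | $r(r-1)$ | $r(r+1)/2$ |

For odd $p$, Tables 3 and 4 (for $C_{x^2}$) follow from (c) and (d) on substituting
$$BA_e=r\big(r-1+(p-1)e\big)+w\big(2r-1+(p-2)e\big)z+w(p-1)(r-e)z^2 .$$
Tables 6 and 7 (for $C_{\mathcal O}$) follow on substituting
$$BA_e=q\big(r-1+(p-1)e\big)+q(p-1)(r-e)z .$$
These tables display the sign $(-1)^{(p-1)(m+1)/4}$ for odd $m$, and the sign $(-1)^{m(p-1)/4}=(\sqrt{-1})^{m(p-1)/2}$ for even $m$. Reversing the sign only permutes the rows of each table, so no information is lost by omitting it.

For example, with $p=5$ and $m=2$, formula (d) gives for $C_{\mathcal O}$
$$W=1+100z^{16}+200z^{17}+1320z^{20}+400z^{21}+800z^{22}+304z^{25}.$$
This agrees with the Magma computation reported in [3].
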